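\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\brep}[1]{\overline{\mathbf{#1}}}

\begin{document}

\title{Fixing Dimension and Signature Through Spin Groups:\\
The Real Clifford Algebra of the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ladder operators in complex Clifford algebras reproduce the gauge symmetries of the Standard Model, and the cases of four and six generators suggest that the underlying real algebra is Euclidean. This article determines that algebra without assuming its dimension, its signature, the choice of gauge bivectors, or the $Spin$ representation of the fermions. We first prove the sharp bound $p+q\le 6c+8j$ on $Cl(p,q)$, where $c$ and $j$ are the largest color rank and weak isospin among the chiral fermions. Equality singles out the Witt decomposition. If the only chiral colored fermions are triplets of isospin at most $1/2$, then $p+q=10$ and exactly four signatures occur. An odd number of generations carried by a Clifford module leaves only $Cl(10,0)$, up to an isomorphism that matches all gauge generators. We then find in closed form every fermion content with the chirality of the Standard Model, and show that an irreducible one has a single generation. With Lorentz symmetry and a Majorana condition included, three generations select $Cl(11,3)$ in the same sense.
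\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Standard Model takes its gauge group and its fermion representations from experiment, and many attempts have been made to trace both to a simpler structure. Grand unification places them in $SU(5)$ or $Spin(10)$~\cite{GG,Georgi,FM,BH}. A second line of work began with the octonionic description of color~\cite{Gunaydin} and led to complex Clifford algebras, where gauge generators are bilinears in ladder operators and particles are states of minimal ideals~\cite{Furey15,Furey18}. Recent models of this kind are reviewed in~\cite{Gresnigt}.

A complex Clifford algebra does not remember the signature of the real algebra it came from. Reynoso~\cite{Reynoso}, building on~\cite{DHSV}, proposed to recover the signature by requiring the gauge generators to be real bivectors. By comparing signatures he obtained $Cl(4,0)$ for $SU(2)$ and $Cl(6,0)$ for $SU(3)$, and concluded that the Standard Model comes from Euclidean algebras. His argument treats the two interactions separately, and fixes the dimension and the ladder form of the generators at the outset. He also noted that a further mechanism is needed to tell $Cl(p,q)$ from $Cl(q,p)$.

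The additional input used here is chirality, which has long been used to restrict unified models~\cite{Georgi79,TO}. The spinors of large orthogonal groups are known to contain mirror families~\cite{WZ}, and embeddings for which \emph{all} fermions are color singlets or triplets were studied in~\cite{GRS}. The problem is harder when arbitrary vector-like fermions are allowed. Fonseca~\cite{Fonseca} examined it by computer. Among the $SO(10)$ representations of dimension up to $10^6$ he found unexpected combinations with the correct chirality. Agrawal, Nee and Reig~\cite{ANR} recently found new embeddings in $SU(n)$, and derived representation-independent constraints that also cover the other compact simple groups. Both works prescribe the whole chiral spectrum, hypercharges included. Under that hypothesis the exclusion of orthogonal groups beyond $SO(10)$ already follows from the nonzero quintic trace of a generation, and we claim no novelty for it. With Lorentz symmetry included, Maraner~\cite{Maraner} listed the signatures obtained from a block embedding in fourteen dimensions and noted which have real half-spinors; see also~\cite{NP,Krasnov}.

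Our main result needs no prescribed spectrum. For any sum of special unitary gauge algebras, it bounds the dimension of the Clifford algebra by the charges of the chiral fermions, and shows that the ladder construction is the only extremal case. For the Standard Model, the dimension and the ladder form assumed in~\cite{Reynoso} become conclusions. The Euclidean claim becomes a uniqueness statement over all $(p,q)$, which also separates $Cl(10,0)$ from $Cl(0,10)$. We further replace the $SO(10)$ search of~\cite{Fonseca} by a formula for all its solutions, and prove that the list of~\cite{Maraner} is complete over all dimensions, embeddings and representations. The main tool is a character identity of Gross, Kostant, Ramond and Sternberg~\cite{GKRS}.

Sec.~\ref{sec:clifford} fixes the setting and describes what gauge symmetry alone says about the signature. In Sec.~\ref{sec:complex} we complexify and prove the dimension bound. Sec.~\ref{sec:unitary} applies it to the Standard Model, and Sec.~\ref{sec:conclusion} discusses the scope of the results.

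\section{Clifford Algebras}\label{sec:clifford}

Let $V=\mathbb{R}^{p,q}$ and $N=p+q$. The algebra $Cl(p,q)$ is generated by $N$ anticommuting vectors, of which $p$ square to $+1$ and $q$ to $-1$. We use standard facts on Clifford algebras~\cite{Lounesto} and on representations~\cite{FH}. For even $N$ the algebra is simple, and its unit pseudoscalar squares to $(-1)^{(p-q)/2}$. In ten dimensions
\begin{equation}\label{matrix}
\begin{split}
Cl(10,0)\simeq Cl(6,4)&\simeq M_{32}(\mathbb{R}),\\
Cl(0,10)\simeq Cl(4,6)&\simeq M_{16}(\mathbb{H}).
\end{split}
\end{equation}

Bivectors act faithfully on $V$ by commutators and form the Lie algebra $\so(p,q)$ of the $Spin$ group. An \emph{embedding} of a gauge algebra $\g$ is an injective homomorphism into the real bivectors. It makes $V$ a representation of $\g$. Two Clifford algebras with embeddings of $\g$ are \emph{equivalent} if some algebra isomorphism preserves the even and odd parts and carries one embedding to the other.

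The left-handed fermions form a finite-dimensional complex representation $R$ of $\so(p,q)$, which may be reducible. An irreducible representation of $\g$ is \emph{unpaired} if its multiplicity in $R$ differs from that of its dual. We call $R$ \emph{chiral} if it has an unpaired multiplet. Equivalently,
\begin{equation}
\chi_R=\ch R-\ch R^{*}
\end{equation}
does not vanish identically on a Cartan subalgebra $\h$ of $\g$. No condition will be placed on the paired multiplets. We call $R$ a \emph{Clifford module} if the action of the bivectors on its underlying real vector space extends to an action of the algebra $Cl(p,q)$.

Suppose that $\g$ is compact and semisimple. Then $V$ has an invariant positive inner product, and relative to it the Clifford metric is a symmetric operator commuting with $\g$. The positive and negative eigenspaces give an orthogonal decomposition into invariant subspaces,
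\begin{equation}\label{signature}
V=V_{+}\oplus V_{-},\qquad \dim V_{+}=p,\quad \dim V_{-}=q .
\end{equation}
Conversely, any invariant decomposition can be given such a metric. The allowed signatures are therefore found by assigning a sign to each real irreducible summand of $V$. On an irreducible summand the invariant metric is unique up to scale.

For $m\ge2$ the group $SU(m)$ is transitive on the unit sphere of $\mathbb{C}^m=\mathbb{R}^{2m}$, so this space is real irreducible and its metric is definite. The cases $m=2,3$ are those of~\cite{Reynoso}. However, Eq.~(\ref{signature}) also embeds $\su(3)\oplus\su(2)$ in every $Cl(p,q)$ with $p\ge6$ and $q\ge3$. Gauge symmetry alone therefore fixes neither the dimension nor the signature.

Some changes of signature give equivalent algebras. Let $N$ be even and let $\g$ be arbitrary. Let $U\subset V$ be an invariant nondegenerate subspace of even dimension, whose unit pseudoscalar satisfies $\omega^2=1$. Since $\omega$ anticommutes with $U$ and commutes with $U^{\perp}$, the elements $u\omega$ with $u\in U$ anticommute with $U^{\perp}$ and obey
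\begin{equation}\label{flip}
(u\omega)(u'\omega)=-uu' .
\end{equation}
Thus $U\omega\oplus U^{\perp}$ satisfies the Clifford relations with the metric reversed on $U$. By simplicity and a count of dimensions, it generates the same algebra. A gauge generator $T$ is the sum of a bivector of $U$ and a bivector of $U^{\perp}$, so by Eq.~(\ref{flip}) it remains a bivector in the new generators. It acts on them by the same matrix, because $[T,u\omega]=[T,u]\omega$. Reversing the metric on $U$ is therefore an equivalence.

\section{Complexification}\label{sec:complex}

Let $\g$ be semisimple and let $R$ be chiral. When $N$ is odd or divisible by four, every representation of $\so(N,\mathbb{C})$ is self-dual. Hence $N=2n$ with $n$ odd, and $n\ge3$ since $\so(2)$ is abelian.

The metric pairs opposite weight spaces of $V_{\mathbb{C}}$. We can therefore choose a Witt basis
\begin{equation}
\{a_r,a_s\}=\{a^{\dagger}_r,a^{\dagger}_s\}=0,\qquad \{a_r,a^{\dagger}_s\}=\delta_{rs},
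\end{equation}
in which $a_r$ has weight $w_r$ under $\h$ and $a^{\dagger}_r$ has weight $-w_r$. The standard Cartan coordinates $z_1,\dots,z_n$ of $\so(2n,\mathbb{C})$ then restrict to $w_1,\dots,w_n$. In general the span $W$ of the $a^{\dagger}_r$ need not be invariant under $\g$. If it can be chosen invariant, a generator with matrix $T_{rs}$ on $W$ is the bivector
\begin{equation}\label{ladder}
T=\sum_{r,s}T_{rs}\,a^{\dagger}_r a_s ,
\end{equation}
and we speak of the \emph{ladder embedding} defined by $W$.

The half-spinors $S^{\pm}$ are spanned by even and odd numbers of creation operators acting on a vacuum $|\Omega\rangle$. Their characters differ by
\begin{equation}\label{delta}
\Delta=\ch S^{+}-\ch S^{-}=\prod_{r=1}^{n}\left(e^{z_r/2}-e^{-z_r/2}\right).
\end{equation}
The irreducible representations of $\so(2n,\mathbb{C})$ that are not self-dual form pairs $U_\lambda,U_\lambda^{*}$. Here $\lambda_1\ge\dots\ge\lambda_n>0$, the entries are all integers or all half-odd integers, and the highest weight of the dual has $-\lambda_n$ in place of $\lambda_n$. Put $\delta=(\frac12,\dots,\frac12)$, and let $B_\nu$ be the irreducible representation of $\so(2n+1,\mathbb{C})$ with highest weight $\nu$. The identity of~\cite{GKRS} for $\so(2n)\subset\so(2n+1)$ reads
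\begin{equation}\label{gkrs}
\ch U_\lambda-\ch U_\lambda^{*}=\Delta\,\ch B_{\lambda-\delta}.
\end{equation}
Let $d_\lambda$ be the multiplicity of $U_\lambda$ in $R$ minus that of $U^{*}_\lambda$. Then
\begin{equation}\label{factor}
\chi_R=\Delta\,A_R,\qquad A_R=\sum_\lambda d_\lambda\,\ch B_{\lambda-\delta}.
\end{equation}
Every virtual character of $Spin(2n+1)$, meaning an integer combination of irreducible characters, arises as some $A_R$. It determines $R$ up to self-dual summands.

Restrict Eq.~(\ref{factor}) to $\h$ and write $A$ for the restriction of $A_R$. Chirality requires $A\ne0$ and $w_r\neq0$ for every $r$. Let $H$ lie in the real span of the coroots of $\g_{\mathbb{C}}$. For a nonzero finite sum $f=\sum f_\nu e^{\nu}$, define $\deg_H f$ as the largest $\nu(H)$ with $f_\nu\ne0$. Such sums have no zero divisors, so leading parts multiply and degrees add. This gives
\begin{equation}\label{degree}
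\sum_{r=1}^{n}|w_r(H)|+2\deg_H A=2\deg_H\chi_R .
\end{equation}
Characters of $Spin(2n+1)$ are even functions. Hence $\deg_H A\ge0$, with equality only if every exponent of $A$ vanishes on $H$.

Now take $\g=\bigoplus_a\su(m_a)$. Let $c_a$ be the largest sum of $\su(m_a)$ Dynkin labels among the unpaired multiplets. Every weight of such a multiplet is at most $c_a$ on each coroot $H_\alpha$ of that factor, so
\begin{equation}\label{root}
\sum_r|w_r(H_\alpha)|+2\deg_{H_\alpha}A\le 2c_a .
\end{equation}

Write a nonzero weight $w$ of $\su(m)$ as a list of integers $(l_1,\dots,l_m)$ defined up to a common shift. Let $\ell\ge1$ be its largest entry minus its smallest. Then
\begin{equation}\label{spread}
\sum_{\alpha>0}|w(H_\alpha)|=\sum_{i<i'}|l_i-l_{i'}|\ge(m-1)\ell\ge m-1 .
\end{equation}
Indeed, a largest and a smallest entry contribute $\ell$ as a pair, and each of the other $m-2$ entries contributes $\ell$ when paired with those two. If the sum equals $m-1$, the entries may be taken to be $0$ or $1$, and the number $b$ of ones satisfies $b(m-b)=m-1$. Then $b=1$ or $m-1$, so $w$ is a weight of $\rep{m}$ or $\brep{m}$.

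Let $n_a$ count the $w_r$ that are nonzero on the factor $\su(m_a)$. Summing Eq.~(\ref{root}) over its $m_a(m_a-1)/2$ positive roots and using Eq.~(\ref{spread}) gives $n_a\le m_ac_a$. Since no $w_r$ is zero,
\begin{equation}\label{count}
n\le\sum_a n_a\le\sum_a m_ac_a .
\end{equation}

Suppose that both inequalities are equalities. Then $\deg_{H_\alpha}A=0$ for all $\alpha$, so $A$ is an integer constant. Each $w_r$ is nonzero on just one factor, where it is a weight of $\rep{m}_a$ or $\brep{m}_a$. These are therefore the only constituents of $V_{\mathbb{C}}$, and self-duality together with $n_a=m_ac_a$ gives
\begin{equation}
V_{\mathbb{C}}=\bigoplus_a c_a\,(\rep{m}_a\oplus\brep{m}_a).
\end{equation}
For $m_a\ge3$ the copies of $\rep{m}_a$ span an isotropic subspace. For $m_a=2$ the multiplicity space is symplectic, and a Lagrangian subspace selects $c_a$ doublets with isotropic span. Together these form an invariant $W$.

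Conversely, start from $W=\bigoplus_a c_a\rep{m}_a$ of odd dimension and take $R=S^{+}$. Then $\chi_R=\Delta$ has degree $c_a$ on $H_\alpha$, and no weight of $S^{+}$ exceeds this value. The unpaired multiplets thus have exactly the given $c_a$. We have proved the following.

\begin{result}\label{res:bound}
For every embedding of $\bigoplus_a\su(m_a)$ in $Cl(p,q)$ and every chiral $R$,
\begin{equation}\label{bound}
p+q\le 2\sum_a m_ac_a .
\end{equation}
Equality forces the ladder embedding with $W=\bigoplus_a c_a\rep{m}_a$, and $\chi_R=k\Delta$ on $\h$ for an integer $k\neq0$. Equality is attained for all positive integers $c_a$ with $\sum_a m_ac_a$ odd.
\end{result}

\section{Unitary Symmetries}\label{sec:unitary}

\subsection{Strong and Weak Interactions}\label{sec:sw}

Take $\g=\su(3)\oplus\su(2)$. Let $c$ be the largest color rank among the unpaired multiplets, that is, the largest sum of the two color Dynkin labels. Let $j$ be their largest isospin. Eq.~(\ref{bound}) becomes
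\begin{equation}\label{smbound}
p+q\le 6c+8j ,
\end{equation}
and is attained for every odd $c$ and every $j>0$.

We call a chiral $R$ \emph{quark-like} if its unpaired multiplets are among $(\rep3,\rep1)$, $(\rep3,\rep2)$ and their duals. This places no condition on multiplicities or on hypercharge. Color singlets and octets are self-dual under $\g$, so they are also unrestricted. For quark-like $R$, Eq.~(\ref{smbound}) leaves $N=6$ or $10$.

Consider any orthogonal representation $V_{\mathbb{C}}$ of $\g$ that has dimension $6$ or $10$ and no zero weight. Its colorless constituents have half-odd isospin. They are symplectic and so occur with even multiplicity, which makes their total dimension divisible by four. There is therefore a colored constituent. The only self-dual candidate is $(\rep8,\rep1)$, which has a zero weight. The others come in dual pairs and so have dimension at most five. There is room for exactly one pair of triplets, which leaves
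\begin{equation}\label{small}
\begin{split}
N=6:\quad &V_{\mathbb{C}}=(\rep3,\rep1)\oplus(\brep3,\rep1),\\
N=10:\quad &V_{\mathbb{C}}=(\rep3,\rep1)\oplus(\brep3,\rep1)\oplus2(\rep1,\rep2).
\end{split}
\end{equation}

In an embedding $\su(2)$ acts nontrivially, so $N=10$ and Eq.~(\ref{smbound}) is saturated. Result~\ref{res:bound} gives the ladder embedding with $W=(\rep3,\rep1)\oplus(\rep1,\rep2)$. Evaluating Eq.~(\ref{delta}), we obtain
\begin{equation}\label{quarks}
\chi_R=k\chi_Q,\qquad \chi_Q=(\ch\rep3-\ch\brep3)(\ch\rep2-2).
\end{equation}
This is the chirality of $k$ quark families $(\rep3,\rep2)\oplus2(\brep3,\rep1)$, with negative $k$ denoting conjugate families. The presence of two weak singlets for each quark doublet is thus a consequence.

Over the reals, $V=\mathbb{R}^6\oplus\mathbb{R}^4$ has two irreducible summands, so Eq.~(\ref{signature}) allows exactly
\begin{equation}\label{four}
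(p,q)=(10,0),\ (6,4),\ (4,6),\ (0,10).
\end{equation}
Each occurs, with $R$ a sum of copies of $S^{+}=\rep{16}$. The pseudoscalar of the weak block squares to $+1$. By Eq.~(\ref{flip}), $Cl(6,4)$ is equivalent to $Cl(10,0)$, and $Cl(4,6)$ to $Cl(0,10)$.

The number of families separates these two classes. Suppose that $R$ is a Clifford module. The complexification of its underlying real space contains $R$ and is a sum of copies of $S^{+}\oplus S^{-}$. Hence $R=b_{+}S^{+}\oplus b_{-}S^{-}$, with
\begin{equation}
k=b_{+}-b_{-},\qquad \dim_{\mathbb{R}}R=32(b_{+}+b_{-}).
\end{equation}
A module of $M_{16}(\mathbb{H})$ has real dimension divisible by $64$, so the second line of Eq.~(\ref{matrix}) forces $k$ to be even. For the first line, the pseudoscalar is a complex structure on $\mathbb{R}^{32}$ that commutes with the bivectors. With a suitable sign it turns $\mathbb{R}^{32}$ into $S^{+}$, as in the Majorana description of a generation~\cite{Gibbons}. Every $k\ne0$ then occurs.

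Finally, suppose instead that $R$ is irreducible. Then $A_R=\pm\ch B_\nu$ for a single $\nu$. Since this is constant on $\h$, the algebra $\g$ acts trivially on $B_\nu$. But $\so(11,\mathbb{C})$ is simple, so $B_\nu$ is trivial and $R=S^{\pm}$. We collect these conclusions.

\begin{result}\label{res:sm}
Let $\su(3)\oplus\su(2)$ be embedded in any $Cl(p,q)$, with $R$ quark-like. Then the embedding is the ten-dimensional ladder embedding, the signature is one of Eq.~(\ref{four}), and $R$ has the chirality of $k\ne0$ complete quark families. If $R$ is irreducible, it is a half-spinor and $k=\pm1$. If $R$ is a Clifford module and $k$ is odd, the algebra is equivalent to $Cl(10,0)$.
\end{result}

The word ``equivalent'' cannot be dropped, since the indefinite algebra $Cl(6,4)$ meets every hypothesis.

\subsection{Hypercharge and Generations}

We now add a real bivector for the hypercharge $Y$, commuting with $\su(3)\oplus\su(2)$. We ask for all $R$ whose chirality under the full gauge algebra is that of $k\ne0$ generations. Such an $R$ is quark-like, so Result~\ref{res:sm} applies. The commuting bivectors form $\mathfrak{u}(1)$ on the color block and a second $\su(2)$ on the weak block. We may therefore take $W=(\rep3,\rep1)_{y_3}\oplus(\rep1,\rep2)_{y_2}$. For $(y_3,y_2)=(-\frac13,\frac12)$, the half-spinor $S^{+}$ is the familiar generation~\cite{BH} of Table~\ref{tab:states}. Denote the weights $w_r$ for this choice by $x_r$.

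\begin{table}[h]
\caption{\label{tab:states}The states of $S^{+}$, with $i,i'\in\{1,2,3\}$ distinct and $\beta\in\{4,5\}$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
Particle & State & $SU(3)\times SU(2)$ & $Y$\\
\colrule
$\nu^c$ & $|\Omega\rangle$ & $(\rep1,\rep1)$ & $0$\\
$u^c$ & $a^{\dagger}_ia^{\dagger}_{i'}|\Omega\rangle$ & $(\brep3,\rep1)$ & $-2/3$\\
$Q$ & $a^{\dagger}_ia^{\dagger}_\beta|\Omega\rangle$ & $(\rep3,\rep2)$ & $1/6$\\
$e^c$ & $a^{\dagger}_4a^{\dagger}_5|\Omega\rangle$ & $(\rep1,\rep1)$ & $1$\\
$d^c$ & $a^{\dagger}_ia^{\dagger}_{i'}a^{\dagger}_4a^{\dagger}_5|\Omega\rangle$ & $(\brep3,\rep1)$ & $1/3$\\
$L$ & $a^{\dagger}_1a^{\dagger}_2a^{\dagger}_3a^{\dagger}_\beta|\Omega\rangle$ & $(\rep1,\rep2)$ & $-1/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The required identity is $\Delta A=k\prod_r(e^{x_r/2}-e^{-x_r/2})$. Its terms of degree five at the origin give
\begin{equation}
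A(0)\,w_1\cdots w_5=k\,x_1\cdots x_5 .
\end{equation}
By unique factorization each $w_r$ is proportional to some $x_s$. Comparing color and isospin components gives $y_3=-\frac13$ and $y_2=\pm\frac12$. Exchanging the doublet in $W$ with its dual if necessary, we have $y_2=\frac12$. The Cartan subalgebra of the Standard Model is then the hyperplane $z_1+\dots+z_5=0$, and the remaining condition is that $A_R=k$ on it.

Let $\mathcal{L}=\mathbb{Z}^5\cup(\mathbb{Z}+\frac12)^5$ be the weight lattice. Characters lie in the Laurent polynomial ring $\mathbb{Z}[\mathcal{L}]$, which has unique factorization. The weight $\delta$ is primitive, so it belongs to a basis of $\mathcal{L}$. Two weights agree on our hyperplane exactly when they differ by an integer multiple of $\delta$. The elements vanishing there are therefore the multiples of the prime $1-e^{\delta}$.

The Weyl group of $\so(10)$ fixes $A_R-k$ and is transitive on the sixteen weights $\mu$ of $S^{+}$, one of which is $\delta$. No two of these weights are proportional, so the primes $1-e^{\mu}$ are distinct up to units. It follows that $A_R-k$ vanishes on the hyperplane if and only if it is divisible by
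\begin{equation}
\Theta=\prod_{\mu}(1-e^{\mu})=\sum_{r=0}^{16}(-1)^r\ch\Lambda^r(\rep{16}).
\end{equation}
The product $\Theta$ is invariant under the same Weyl group. It is also invariant under $z\to-z$, because the $\mu$ sum to zero and their number is even. These operations generate the Weyl group of $\so(11)$, so the quotient $P=(A_R-k)/\Theta$ is a virtual character of $Spin(11)$.

We can also see how large $R$ must be when $P\ne0$. Choose $t_1>\dots>t_5>0$ linearly independent over $\mathbb{Q}$, and order weights by their value at $t$. The top exponent of a nonzero virtual character is the highest weight of one of its constituents. Let $\pi(t)$ be the top exponent of $P$. That of $\Theta$ is
\begin{equation}
\theta(t)=\sum_{\mu(t)>0}\mu .
\end{equation}
The top exponent of $A_R=k+\Theta P$ is $\theta(t)+\pi(t)$, since this has positive value at $t$. Eq.~(\ref{factor}) then gives
\begin{equation}\label{top}
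d_\lambda\neq0\quad\text{for}\quad\lambda=\theta(t)+\pi(t)+\delta .
\end{equation}

\begin{table}[h]
\caption{\label{tab:theta}Seven top exponents of $\Theta$. No $\mu$ vanishes at these points, so a small perturbation to an admissible $t$ leaves $\theta(t)$ unchanged.}
\begin{ruledtabular}
\begin{tabular}{cc}
$t$ & $2\theta(t)$\\
\colrule
$(1,0,0,0,0)$ & $(8,0,0,0,0)$\\
$(3,1,1,1,1)$ & $(7,1,1,1,1)$\\
$(2,1,1,1,0)$ & $(6,2,2,2,0)$\\
$(3,2,2,1,1)$ & $(5,3,3,1,1)$\\
$(1,1,1,0,0)$ & $(4,4,4,0,0)$\\
$(2,2,1,1,1)$ & $(4,4,2,2,2)$\\
$(1,1,1,1,1)$ & $(3,3,3,3,3)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Adding the weights directly gives Table~\ref{tab:theta}, whose seven rows yield distinct $\lambda$. To see this, suppose $\theta(t)+\pi(t)=\theta(t')+\pi(t')$ and evaluate at $t$. Each term on the right is at most the corresponding term on the left, which forces $\theta(t)=\theta(t')$. In the third row $\theta+\delta=\frac12(7,3,3,3,1)$, for which the Weyl dimension formula gives $49280$. Adding a nonzero dominant weight $\pi(t)$ strictly increases the dimension.

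\begin{result}\label{res:spectra}
A representation $R$ has the chirality of $k\ne0$ Standard Model generations if and only if the embedding is the ten-dimensional one of Table~\ref{tab:states} and, as characters of $Spin(10)$,
\begin{equation}\label{all}
\ch R-\ch R^{*}=(\ch\rep{16}-\ch\brep{16})(k+\Theta P)
\end{equation}
for a virtual character $P$ of $Spin(11)$. Every $P$ occurs. If $P\neq0$, then $R$ contains at least seven inequivalent irreducible representations, other than half-spinors, that are not cancelled by their duals. One of them has dimension at least $49280$.
\end{result}

For this embedding the derivation also applies when $k=0$, and it explains the solutions found in~\cite{Fonseca}. The first combination of zero chirality reported there has eighteen terms, the largest being a single $\rep{49280}$. In the third row of Table~\ref{tab:theta} this forces $\pi(t)=0$. Thus $P$ is constant, and the coefficient of the $\rep{49280}$ gives $P=\pm1$. That combination is therefore $\pm\Delta\Theta$. It attains our dimension bound, and by Eq.~(\ref{all}) it generates all the others.

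\subsection{Separate Algebras}

In~\cite{Reynoso} color and isospin belong to different algebras. To cover this possibility, embed $\su(3)\oplus\su(2)$ in a finite sum $\bigoplus_i\so(p_i,q_i)$, and let $R$ be a quark-like representation of that sum. This includes bivectors acting on one algebra from both sides. Summands with $N_i=p_i+q_i\le2$ are abelian and can be omitted. Then $R$ is a sum of tensor products $\bigotimes_iR_i$, and the chirality of each is
\begin{equation}
\sum_i\Big(\prod_{l<i}\ch R_l^{*}\Big)\,\chi_{R_i}\,\Big(\prod_{l>i}\ch R_l\Big).
\end{equation}
By Eq.~(\ref{factor}), $\chi_R$ is a combination with analytic coefficients of the products $\Delta_i$ for which $N_i\equiv2\pmod4$. On $\h$, each $\Delta_i$ either is zero or vanishes to order exactly $N_i/2$ at the origin.

On the other hand, a quark-like chirality has the form $(\ch\rep3-\ch\brep3)(b\,\ch\rep2+b')$ with $(b,b')\ne(0,0)$. The first factor vanishes to order three and the second to order at most two. Hence some $\Delta_i$ is nonzero with $N_i\le10$, and Eqs.~(\ref{small}) and~(\ref{signature}) apply to that algebra.

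\begin{result}
In any finite collection of Clifford algebras with quark-like fermions, one member is either $Cl(6,0)$ or $Cl(0,6)$ with the ladder embedding of color, or one of the four ten-dimensional algebras of Result~\ref{res:sm}.
\end{result}

\subsection{Space-Time Symmetry}

Finally, embed $\so(1,3)\oplus\su(3)\oplus\su(2)$ in a single $Cl(p,q)$. Now $R$ carries Lorentz spins $(j_L,j_R)$ and contains fermions of both handedness. Assume that $R$ is chiral, and that each unpaired multiplet has spin $(\frac12,0)$ or $(0,\frac12)$, color $\rep3$ or $\brep3$, and isospin at most $\frac12$. Paired multiplets may have any spin.

Let $(m_{L,r},m_{R,r})$ be the Lorentz part of $w_r$. Apply Eq.~(\ref{degree}) to $H=J^3_L\pm J^3_R$, for which $\deg_H\chi_R\le\frac12$. Adding the two inequalities gives
\begin{equation}\label{lorentz}
\sum_r\max\left(|m_{L,r}|,|m_{R,r}|\right)\le1 .
\end{equation}
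At most two of the $w_r$ therefore carry spin. As in Sec.~\ref{sec:complex}, at most three carry color and at most two carry isospin, so $N\le14$.

Since $V$ is real, $(j_L,j_R)$ and $(j_R,j_L)$ occur equally often in $V_{\mathbb{C}}$. A nontrivial Lorentz action thus involves at least two of the $w_r$. By Eq.~(\ref{lorentz}) there are exactly two, and all spins are at most $\frac12$. The nontrivial Lorentz part is then $(\frac12,\frac12)$ or $(\frac12,0)\oplus(0,\frac12)$. The latter has no invariant nondegenerate symmetric form. So $V$ contains exactly one four-vector, with metric $(1,3)$ or $(3,1)$, and the gauge algebra acts trivially on it by Schur's lemma.

The orthogonal complement is a faithful representation of $\su(3)\oplus\su(2)$ without zero weights. Its dimension is at most ten and is $2$ modulo $4$. Eq.~(\ref{small}) identifies it as $\mathbb{R}^6\oplus\mathbb{R}^4$, so $N=14$. All the inequalities used are now saturated, and $A$ is a constant $k$. Denote the weights of the two Weyl spinors by $\pm u$ and $\pm v$, and take $w_1=u+v$, $w_2=u-v$. Then
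\begin{equation}
\chi_R=k\left[\ch(\tfrac12,0)-\ch(0,\tfrac12)\right]\chi_Q ,
\end{equation}
so $k$ again counts left-handed quark families. Choosing the signs of the three blocks gives, up to $p\leftrightarrow q$,
\begin{equation}\label{fourteen}
(p,q)=(11,3),\ (7,7),\ (13,1),\ (9,5).
\end{equation}

We now impose the Majorana condition that $R$ is the complexification of a real representation. If $\lambda$ has integer entries, every weight $\nu$ of $B_{\lambda-\delta}$ has half-odd entries. Then $\nu_1w_1+\nu_2w_2\ne0$, and this representation contributes nothing to the constant term of $A$. Hence $k$ is an integer combination of the $d_\lambda$ with half-odd $\lambda$.

For $p-q\equiv4\pmod8$ both half-spinors are quaternionic. The other fundamental representations are exterior powers of $V_{\mathbb{C}}$ and are real. An irreducible representation with half-odd highest weight is the highest component of a tensor product of fundamental ones, an odd number of which are half-spinors. This product has an invariant antilinear map of square $-1$. The map preserves the highest component, because it sends a product of highest vectors to a product of highest vectors for the conjugate Borel subalgebra. The component is therefore quaternionic, and has even multiplicity in a real $R$. Thus $k$ is even for the last two signatures of Eq.~(\ref{fourteen}) and their reverses.

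For $p-q\equiv0\pmod8$ the half-spinors are real, and their multiples give every $k\neq0$. The four choices of block signs in this case are related by reversing the metric on the weak block or on all of $V$. Both pseudoscalars square to $+1$, so both reversals are equivalences.

\begin{result}
Under the assumptions of this subsection, $p+q=14$, the embedding is the block embedding, and the signatures are exactly those of Eq.~(\ref{fourteen}) and their reverses. If $R$ satisfies the Majorana condition and $k$ is odd, the algebra is equivalent to $Cl(11,3)$, which is $Cl(1,3)$ extended by ten Euclidean directions.
\end{result}

\section{Conclusion}\label{sec:conclusion}

The question raised in~\cite{Reynoso} was which real Clifford algebra lies beneath the Standard Model. Gauge symmetry leaves infinitely many candidates, but chirality bounds their dimension, and the Witt decomposition is the unique way to reach the bound. For quark-like fermions the bound is ten, which is also the smallest possible dimension. Three generations in a Clifford module then leave $Cl(10,0)$ up to equivalence, and the corresponding algebra with Lorentz symmetry is $Cl(11,3)$. Any chiral model in a single internal algebra with more than ten generators must contain an unpaired multiplet of color rank at least two or of isospin at least one.

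These statements assume that the gauge generators are bivectors and that the fermions fill a representation of the whole $Spin$ group. They do not restrict constructions that use higher-grade generators, or that retain a subspace invariant only under the gauge group. Nor do they cover the removal of mirror fermions by strong dynamics or compactification. Within our assumptions the number of generations remains an input. By Result~\ref{res:sm}, deriving three of them from one irreducible $Spin$ representation requires giving up at least one of these assumptions.

\end{document}
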